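\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{st}{Statement}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemm}{Lemma}[section]
\newtheorem{Defin}{Definition}[section]
\newenvironment{demo}{{\bf Proof: }}{\hfill $\diamond$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\B}{\mathbb B}

\begin{document}

\title{\Large On Embedding of Morse-Smale Diffeomorphisms without Heteroclinic Intersections into Topological Flows on Arbitrary Closed Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grines, Gurevich and Pochinka proved that a Morse-Smale diffeomorphism of the sphere $S^n$, $n\geq4$, without heteroclinic intersections embeds into a topological flow as soon as it satisfies the necessary conditions of Palis. We give a criterion for embedding on every closed manifold $M^n$, $n\geq 4$. Such a diffeomorphism embeds into a flow if and only if it is isotopic to the identity through homeomorphisms preserving its fixed points and unstable manifolds, and a certain compact orbit space fibers over the circle. The second condition is superfluous if $H_2(M^n;\Z_2)=0$, but not in general. If $H_j(M^n;\Z_2)=0$ for $2\le j\le n-2$, the only obstruction beyond those of Palis is the second Stiefel-Whitney class of the mapping torus.
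\end{abstract}

\section{Introduction and statements of results}

Throughout the paper $M^n$ is a closed connected smooth manifold, orientable or not. A {\it topological flow} is a continuous action $X^t$ of the group $\R$, and a homeomorphism $f$ {\it embeds} into this flow if $f=X^1$. A diffeomorphism $f:M^n\to M^n$ is {\it Morse-Smale} if its non-wandering set $\Omega_f$ consists of finitely many hyperbolic periodic points whose stable and unstable manifolds meet transversally. The {\it index} of $p\in\Omega_f$ is $\dim W^u_p$. Sinks and sources are called {\it nodes}, and the other points of $\Omega_f$ are {\it saddles}. We say that $f$ has {\it no heteroclinic intersections} if $W^u_p\cap W^s_q=\emptyset$ for all distinct saddles $p,q$.

The problem of deciding which Morse-Smale diffeomorphisms embed into topological flows goes back to Palis~\cite{Pa}. He found three necessary conditions, the {\it Palis conditions}:
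\begin{itemize}
\item[(1)] every point of $\Omega_f$ is fixed;
\item[(2)] $f$ preserves the orientations of $W^u_p$ and $W^s_p$ for every $p\in\Omega_f$;
\item[(3)] for distinct saddles $p,q$, no component of $W^u_p\cap W^s_q$ is compact.
\end{itemize}
He also showed that they suffice on surfaces. In dimension three they do not, and a criterion in terms of an orbit space was obtained in~\cite{GGMP}. For $n\geq4$ the closest result to ours is the theorem of Grines, Gurevich and Pochinka~\cite{GGP}: the Palis conditions suffice if $M^n=S^n$ and there are no heteroclinic intersections (see also the survey~\cite{GGP2}). It is observed in~\cite[Section 2]{GGP} that this fails for a four-dimensional example of Medvedev and Zhuzhoma, in which the closures of the separatrices are wild. Recently Gurevich and Imaev~\cite{GI} took a step towards other manifolds. They proved that for $n\geq 4$ the closures of one- and $(n-1)$-dimensional separatrices form a trivial frame in the basin of a sink.

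We solve the embedding problem for diffeomorphisms without heteroclinic intersections on all closed manifolds of dimension $n\geq4$. Let $G(M^n)$ be the class of such Morse-Smale diffeomorphisms that satisfy (1) and (2); condition (3) is then vacuous. For a saddle $\sigma$ of index $k$ put $l=n-k$ and
$$a^t(x,y)=(2^tx,2^{-t}y),\quad (x,y)\in\R^k\times\R^l,\qquad a=a^1.$$
{\it Canonical charts} for $f\in G(M^n)$ are open topological embeddings $\chi_\sigma:\{|x||y|<2\}\to M^n$, one for each saddle, with pairwise disjoint images and such that $\chi_\sigma(0)=\sigma$, $\chi_\sigma a=f\chi_\sigma$. They always exist (Proposition~\ref{charts}). Remove from $M^n$ the nodes and the sets $\chi_\sigma(\{|x||y|<1\})$, and denote the rest by $Y_f$. The orbit space $\widehat Y_f=Y_f/f$ is a compact manifold with boundary, which we call the {\it core} of $f$. A {\it time function} is a continuous function $\theta:Y_f\to\R$ such that $\theta f=\theta+1$ and $\theta=\log_2|x|$ on $\partial Y_f$.

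\begin{Defin}
The core is fibered if, for some choice of canonical charts, some time function induces a locally trivial fibration $\widehat Y_f\to\Sp^1=\R/\Z$. The fiber is not required to be a manifold.
\end{Defin}

\begin{Th}\label{main}
A Morse-Smale diffeomorphism $f:M^n\to M^n$, $n\geq4$, without heteroclinic intersections embeds into a topological flow if and only if the following conditions hold:
\begin{itemize}
\item[{\rm(A)}] there is an isotopy of homeomorphisms $F_t$ with $F_0=id$, $F_1=f$ that fixes $\Omega_f$ pointwise and satisfies $F_t(W^u_\sigma)=W^u_\sigma$ for every saddle $\sigma$;
\item[{\rm(B)}] the core of $f$ is fibered.
\end{itemize}
If $H_2(M^n;\Z_2)=0$, then {\rm(A)} alone is necessary and sufficient. For any $M^n$ with $n\geq6$, condition {\rm(B)} holds if and only if every component of $Y_f$ is finitely dominated and Farrell's obstruction vanishes for every component of the core.
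\end{Th}

Condition (A) implies (1) and (2). Indeed, it shows that $f$ preserves the orientation of $W^u_\sigma$ and the local orientation of $M^n$ at each fixed point. So the core in (B) is defined.

For a class of manifolds containing the sphere and all connected sums of $\Sp^{n-1}$-bundles over the circle, the criterion reduces to one characteristic class. Denote by $M_f$ the mapping torus of $f$.

\begin{Th}\label{w2}
Let $n\geq4$, let $H_j(M^n;\Z_2)=0$ for $2\le j\le n-2$, and let $f\in G(M^n)$. The following are equivalent:
\begin{itemize}
\item[i)] $f$ embeds into a topological flow;
\item[ii)] $f$ is homotopic to the identity;
\item[iii)] $w_2(M_f)=0$.
\end{itemize}
The diffeomorphism $f^2$ always embeds into a topological flow.
\end{Th}

For $M^n=S^n$ the group $H^2(M_f;\Z_2)$ is trivial, and we recover the theorem of~\cite{GGP}. The next result shows that the new conditions are really needed.

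\begin{Th}\label{ex}
\begin{enumerate}
\item For every $n\geq4$ some $f\in G(\Sp^1\times\Sp^{n-1})$ does not embed into a topological flow.
\item For every even $q\geq4$ there is $f\in G(\Sp^{q-1}\times\Sp^q)$ that is smoothly isotopic to the identity and satisfies {\rm(B)}, but no power $f^j$, $j\geq1$, embeds into a topological flow.
\item For every $n\geq6$ there are $M^n$ and $f\in G(M^n)$ such that {\rm(A)} holds and $f^j$ embeds into a topological flow for all sufficiently large $j$, but $f$ does not.
\end{enumerate}
\end{Th}

We make no claim about diffeomorphisms with heteroclinic intersections. For $n=4,5$ and $H_2(M^n;\Z_2)\neq0$ we do not reduce (B) to algebra.

\section{Comments to Theorems \ref{main} and \ref{w2}}

In this section we prove Theorem~\ref{ex}. The later sections do not depend on it.

\subsection{Twisted products}

Let $g_m:\Sp^m\to\Sp^m$ be the time one map of the downward gradient flow of the height function. It commutes with the group $SO(m)$ of rotations fixing the poles. For a smooth map $\alpha:\Sp^p\to SO(q)$ equal to the identity near the poles, define a diffeomorphism of $\Sp^p\times\Sp^q$ by
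$$f_\alpha(u,v)=(g_p(u),\alpha(u)g_q(v)).$$
The point $u$ and the height of $v$ evolve as under $g_p\times g_q$. Hence $f_\alpha$ has the same non-wandering set and invariant manifolds as $g_p\times g_q$, and $f_\alpha\in G(\Sp^p\times\Sp^q)$.

The smooth sphere $S=\Sp^p\times\{\text{south pole}\}$ is the closure of the unstable manifold of a saddle. In the mapping torus of $f_\alpha^j$ it sweeps out a submanifold $T\cong\Sp^p\times\Sp^1$. The normal bundle of $T$ is induced, by a map of degree one, from the bundle over $\Sp^{p+1}$ with clutching class $\pm j[\alpha]$.

Let $p=1$, $q=n-1$, $j=1$, and let $\alpha$ generate $\pi_1SO(n-1)$. Then $w_2(M_{f_\alpha})$ is nonzero on the torus $T$, and Theorem~\ref{w2} gives item 1.

Let $q\geq 4$ be even, $p=q-1$, and let $\alpha$ be the clutching map of the tangent bundle of $\Sp^q$. It is null-homotopic in $SO(q+1)$, so $f_\alpha$ is smoothly isotopic to the identity. Condition (B) holds by Proposition~\ref{farrell} below. The self-intersection number of $T$ is $\pm2j$. An isotopy as in (A) for $f^j_\alpha$ would give a homeomorphism of the mapping torus onto $\Sp^p\times\Sp^q\times\Sp^1$ taking $T$ to $S\times\Sp^1$, whose self-intersection number is zero. This proves item 2.

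\subsection{Condition (B) does not follow from (A)}

{\bf Step 1.} {\it Let $\Gamma=SL_2(\mathbb F_5)$ and $\pi=\Gamma\times\Z$. Then $NK_1(\Z\pi)\neq0$.}

By the fundamental theorem of $K$-theory~\cite[Ch.~XII]{Ba}, this group contains $NK_0(\Z\Gamma)$. We use a polynomial version of Swan's projective modules. Put $u=1+30\xi\in\Z[\xi]$. For a subgroup $H\subset\Gamma$ let $P_H\subset\Z H[\xi]$ be the ideal generated by $u$ and the augmentation ideal. Since $|\Gamma|=120$ is invertible modulo $u$, the quotient $\Z H[\xi]/P_H=\Z[\xi]/(u)$ is a direct summand of $\Z H[\xi]/(u)$. So it has projective dimension at most one, and $P_H$ is projective. As $\xi$ acts invertibly on this quotient, the class $[\Z H[\xi]]-[P_H]$ lies in $NK_0(\Z H)$. By Schanuel's lemma the class for $\Gamma$ restricts to the class for $H$.

Take $H$ cyclic of order $4$. If the class were zero, the invertible ideal $P_H$ would be principal, say $P_H=(r)$. Every nontrivial character of $H$ maps $P_H$ onto the unit ideal, and therefore maps $r$ to a constant. The augmentation maps $r$ to $\pm u$. Thus the coefficient of $\xi$ in $r$ is an integer multiple of $\sum_{h\in H}h$ with augmentation $\pm30$. This is impossible, since $4$ does not divide $30$.

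{\bf Step 2.} {\it A flow.} The group $\pi$ has $H_1=\Z$ and $H_2=0$, and it is normally generated by $(\gamma,1)$ for any noncentral $\gamma\in\Gamma$. By Kervaire's theorem~\cite{Ke} it is the group of a smooth knot $\Sp^{n-3}\subset\Sp^{n-1}$. Attach to $\B^n$ an $(n-2)$-handle along the knot and a $2$-handle along a meridian, the latter with the product framing. On the boundary the second surgery undoes the first, so an $n$-handle completes a closed manifold $M_0$.

Take a gradient-like flow of this handle decomposition, equal to $a^t$ near the saddles. Its time one map $f_0$ lies in $G(M_0)$ and has the smooth core $Q_0=E\times\Sp^1$. Here $E$ is the exterior of the two-component link, and $\pi_1E=\pi$.

{\bf Step 3.} {\it Replacing the core.} Let $\zeta$ generate $\pi_1\Sp^1$. By Step 1 there is a nilpotent matrix $\nu$ over $\Z\pi$ such that $\tau=[1-\zeta\nu]$ is a nonzero element of one of the two Nil summands of $Wh(\pi\times\Z)$. Take a smooth $h$-cobordism with torsion $\tau$ from $Q_0$ to a manifold $Q$, trivial over the boundary~\cite{Mi}. The homotopy equivalence $Q\to Q_0$ has torsion $\pm\bar\tau-\tau$. This is nonzero, because conjugation interchanges the Nil summands. By Statement~\ref{FS} below, Farrell's obstruction $\Phi(Q)$ is nonzero. On the other hand, the transfer of $\tau$ to the $j$-fold cyclic cover is $[1-\zeta^j\nu^j]$. So for large $j$ the $j$-fold cover of the $h$-cobordism is a product.

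In $M_0$ with the nodes removed, replace $Y_{f_0}$ by the infinite cyclic cover of $Q$. We obtain an open manifold $M'$ with a diffeomorphism $f$, and for large $j$ the map $f^j$ is conjugate to the restriction of $f_0^j$. The orbit space of the complement in $M'$ of the stable manifolds of the saddles is $h$-cobordant to $\Sp^{n-1}\times\Sp^1$. It is diffeomorphic to $\Sp^{n-1}\times\Sp^1$, since $Wh(\Z)=0$. Hence on this complement $f$ is smoothly conjugate to $z\mapsto z/2$ on $\R^n\setminus0$, and we can add a hyperbolic sink. Add a source in the same way.

The conjugacy of $f^j$ with $f_0^j$ extends to the added points. So the result is a closed manifold $M^n$ with $f\in G(M^n)$, and for large $j$ the map $f^j$ embeds into a flow $X_j^t$. The isotopy $X^t_{j+1}X^{-t}_j$ shows that $f$ satisfies (A). But the core of $f$ is $Q$, so $f$ does not embed by Theorem~\ref{main}. This proves item 3.

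\section{The scheme of the proof of Theorem \ref{main}}\label{scheme}

Let $f\in G(M^n)$. Denote by $M'$ the complement of the nodes, by $V$ the union of the punctured basins $W^s_\omega\setminus\omega$ of the sinks, and by $L$ the union of the sets $W^u_\sigma\setminus\sigma$ over all saddles. There are no heteroclinic intersections, so $L\subset V$. The space $\widehat V=V/f$ is a disjoint union of copies of $\Sp^{n-1}\times\Sp^1$.

A flow with $X^1=f$ commutes with $f$. It therefore fixes the finite set $\Omega_f$ pointwise and preserves all invariant manifolds, which gives (A). Condition (B) is less immediate, because the flow need not preserve $Y_f$. It will follow from the next lemma, proved in Section~\ref{str}.

\begin{Lemm}\label{straight}
If $f\in G(M^n)$ embeds into a topological flow, then it embeds into a flow that equals $a^t$ in suitable canonical charts.
\end{Lemm}

Conversely, (B) presents $f|_V$ as a shift composed with a monodromy $\mu$. In Section~\ref{suff} we turn the isotopy (A) into a pseudo-isotopy from $\mu$ to the identity that is linear near $L$. This pseudo-isotopy produces the flow. The assertions of Theorem~\ref{main} concerning (B) are proved in Propositions~\ref{farrell} and~\ref{caps}, and Theorem~\ref{w2} is proved in Section~\ref{codim1}.

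\section{Canonical charts and the core}

\subsection{Basic properties}

The following neighborhoods are used in~\cite{GGP} for saddles of index $1$ and $n-1$.

\begin{Prop}\label{charts}
Every $f\in G(M^n)$ has canonical charts. For any canonical charts the sets $N_\sigma=\chi_\sigma(\{|x||y|\le1\})$ are closed in $M'$, the set $Y_f$ lies in $V$, and the core is a compact manifold with boundary.
\end{Prop}
\begin{demo}
By the Grobman-Hartman theorem and condition (2), near $\sigma$ the map $f$ is conjugate to $a$ on a box $\{|x|,|y|<r\}$. An orbit of $a$ meets the box in consecutive points. So the formula $\chi_\sigma a^j=f^j\chi_\sigma$ extends the conjugacy to a local homeomorphism of $\{|x||y|<r^2/2\}$ into $M^n$, which maps the axes bijectively onto $W^u_\sigma$ and $W^s_\sigma$.

For small $\varepsilon$ these maps induce a local homeomorphism from the disjoint union of the spaces $\{x\neq0,\ |x||y|<\varepsilon\}/a$ to $\widehat V$. It is injective on the compact set $\{y=0\}$, hence everywhere if $\varepsilon$ is small enough. Since $f$ acts freely on $V$, and $V$ misses every $W^s_\sigma$, the maps $\chi_\sigma$ are injective on $\{|x||y|<\varepsilon\}$ and have disjoint images. It remains to rescale.

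For arbitrary canonical charts, the forward orbit of $\chi_\sigma(x,y)$ with $x\ne0$ does not tend to a saddle, so this point lies in $V$. Thus $N_\sigma\cap V$ has a compact orbit space and is closed in $V$. The same holds in the punctured basins of the sources. These basins, $V$ and the charts cover $M'$, and the assertions follow.
\end{demo}

We call $N_\sigma\cap V$ the {\it tube} of $\sigma$ and use on it the {\it tube coordinates}
$$(u,v,s)=(x/|x|,\ |x|y,\ \log_2|x|)\in\Sp^{k-1}\times\B^l\times\R.$$
In them $a^t$ is the shift of $s$ by $t$. The functions $s$ on the tubes extend, by a partition of unity on $\widehat V$, to a continuous $\theta:V\to\R$ with $\theta f=\theta+1$. In particular, time functions exist.

Let $\rho_1:\Sp^1\to SO(k)$ and $\rho_2:\Sp^1\to SO(l)$ be homomorphisms. Every class in $\pi_1(SO(k)\times SO(l))$ is represented by such a pair. To {\it twist} a chart is to precompose it with the homeomorphism
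$$(x,y)\mapsto(\rho_1(\log_2|x|)x,\ \rho_2(-\log_2|y|)y).$$
This gives a canonical chart with the same $N_\sigma$ and the same function $|x|$. The flow $a^t$ of the new chart is written in the old one as
\begin{equation}\label{lin}
(x,y)\mapsto(2^t\rho_1(t)x,\ 2^{-t}\rho_2(t)y).
\end{equation}

\begin{Prop}\label{nodes}
A flow $X^t$ on $M'$ with time one map $f$ extends to a flow on $M^n$.
\end{Prop}
\begin{demo}
The flow commutes with $f$. So it preserves the invariant manifolds of the saddles, and hence the punctured basin of each node. Declare the nodes fixed. Let $K$ be a compact set whose iterates cover the punctured basin of a sink $\omega$. The set $K'=\bigcup_{|t|\le1}X^t(K)$ is a compact subset of this basin, so $f^j(K')\to\omega$ as $j\to+\infty$. This gives continuity at $\omega$. Sources are treated in the same way.
\end{demo}

\subsection{Fibered cores}

\begin{Prop}\label{product}
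Suppose that a time function for the given charts induces a fibration of the core. After rescaling $y$ in the charts, there are a compact space $\Sigma$, a homeomorphism $\mu$ of $\Sigma$ and an identification $V=\Sigma\times\R$ that extends the tube coordinates and satisfies $f(z,s)=(\mu(z),s+1)$. In particular, $\mu$ is the identity on the subsets $\Sp^{k-1}\times\B^l\subset\Sigma$.
\end{Prop}
\begin{demo}
Extend the time function $\theta$ by $s$ over the tubes, and put $\Sigma=\theta^{-1}(0)$. The fibration $\theta:Y_f\to\R$ is trivial. Choose a trivialization that is the identity on the zero fiber. Its translations are homeomorphisms of $Y_f$, so they preserve $\partial Y_f$. On $\partial Y_f$ the trivialization therefore has the form $(p,s)\mapsto(g_s(p),s)$ in tube coordinates, with $g_0=id$.

Extend it over the collar $\{1/2\le|v|\le1\}$, using $g_{\lambda s}$ on the level $|v|=(1+\lambda)/2$, and by the tube coordinates over $\{|v|\le1/2\}$. We obtain a homeomorphism $\Psi:\Sigma\times[0,1]\to\theta^{-1}[0,1]$. Define $\mu$ by $f(z)=\Psi(\mu(z),1)$, and put $\Psi(\mu^j(z),s+j)=f^j\Psi(z,s)$. Finally, rescale $y$ by $1/2$.
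\end{demo}

We use the fibering theorem of Farrell~\cite{Fa} in Siebenmann's form~\cite{Si70}; for the topological category see also~\cite[Essay III]{KS}.

\begin{st}\label{FS}
Let $Q$ be a compact connected manifold of dimension at least $6$. Let $p:Q\to\Sp^1$ be surjective on $\pi_1$ and a bundle projection on $\partial Q$, and suppose that the induced infinite cyclic cover is finitely dominated. Let $\Phi(Q)\in Wh(\pi_1Q)$ be the torsion of the natural homotopy equivalence from the mapping torus of the deck transformation to $Q$. Then $p$ is homotopic relative to $\partial Q$ to a bundle projection with manifold fiber if and only if $\Phi(Q)=0$. For a homotopy equivalence $g:Q'\to Q$ over $\Sp^1$ one has $\Phi(Q)=\tau(g)+g_*\Phi(Q')$.
\end{st}

Suppose that $\sigma$ has index $k$ with $2\le k\le n-2$. As in~\cite{GGP}, the closures of $W^u_\sigma$ and $W^s_\sigma$ are spheres that meet transversally at the single point $\sigma$. Hence
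\begin{equation}\label{hom}
H_k(M^n;\Z_2)\neq0,\qquad H_{n-k}(M^n;\Z_2)\neq0.
\end{equation}

\begin{Prop}\label{farrell}
Let $n\geq6$, $f\in G(M^n)$, and fix any canonical charts. The core is fibered if and only if the components of $Y_f$ are finitely dominated and $\Phi(Q)=0$ for each component $Q$ of $\widehat Y_f$. This is always the case if $H_2(M^n;\Z_2)=0$.
\end{Prop}
\begin{demo}
Each component of $Y_f$ is invariant under $f$. So the ``if'' part is Statement~\ref{FS}, applied to a time function modulo $1$.

Conversely, the fiber of a fibration of the core is a retract of a manifold, hence a compact ANR. By West's theorem~\cite{We} it has finite homotopy type. By Chapman's topological invariance of torsion~\cite{Ch}, $\Phi$ vanishes for the mapping torus of a homeomorphism of such a space.

This conclusion does not depend on the charts. Indeed, after rescaling, one of two given cores lies in the interior of the other. Both are complements of open collars of the ends of $(V\setminus L)/f$, so the region between them is an $h$-cobordism. The components of the boundaries $\Sp^{k-1}\times\Sp^{l-1}\times\Sp^1$ have free abelian fundamental groups, whose Whitehead groups vanish. Thus the inclusion of the cores is a simple homotopy equivalence.

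Let $H_2(M^n;\Z_2)=0$. By (\ref{hom}) no saddle has $l=2$. Attaching a tube with $l\geq3$ does not change the fundamental groups of the components, and a tube with $l=1$ is attached along simply connected sets. By van Kampen's theorem, the fundamental group of each component of $Y_f$ is a free factor of that of a component of $V$, so it is trivial. The homology of $Y_f$ is finitely generated by the Mayer-Vietoris sequence. Hence the components of $Y_f$ have finite homotopy type, and $\Phi(Q)\in Wh(\Z)=0$.
\end{demo}

\section{Straightening of a flow near saddle points}\label{str}

Let $X^t$ be a flow, and let a continuous function $\theta_0$ satisfy $\theta_0X^1=\theta_0+1$. Its {\it average}
$$\theta(z)=\int_0^1\theta_0(X^tz)\,dt-\frac12$$
satisfies $\theta X^t=\theta+t$. So $\theta$ splits the phase space as $\theta^{-1}(0)\times\R$, and the flow becomes the shift. The section $\theta^{-1}(0)$ need not be a manifold, which is the reason for the next proposition.

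\begin{Prop}\label{axis}
Let $\phi^t$ be a flow on $\R^k\setminus0$ with $\phi^1(x)=2x$. There is a flow on $(\R^k\setminus0)\times[0,1]$ with time one map $(x,\lambda)\mapsto(2x,\lambda)$ that equals $\phi^t$ for $\lambda=0$ and is conjugate to the radial flow $2^tx$ for $\lambda=1$.
\end{Prop}
\begin{demo}
Let $s$ be the average of $\log_2|x|$, and let $Z=s^{-1}(0)$. Then $Z$ is compact and $\R^k\setminus0=Z\times\R$. If $k\le3$, then $Z$ is a homology manifold of dimension at most two, hence a manifold~\cite{Wi}, hence a sphere. In this case $\phi^t$ itself is conjugate to the radial flow.

Let $k\geq4$. Choose a round sphere $S=\{|x|=\varepsilon\}$ inside $\{s<0\}$, and put $C=\{|x|\geq\varepsilon,\ s\le0\}$. The space $C$ is a deformation retract of $\{s\le0\}$ and of $\{|x|\geq\varepsilon\}$, so the inclusions of $Z$ and $S$ in $C$ are homotopy equivalences. Next, $Z\times\Sp^1=(\R^k\setminus0)/\phi^1$ is a manifold, and $Z$ is collared in $C$. Therefore $C\times\Sp^1$ is a manifold and an $h$-cobordism between $Z\times\Sp^1$ and $S\times\Sp^1$.

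Its dimension is at least five and its fundamental group is $\Z$. By the $s$-cobordism theorem (\cite[Essay III]{KS}, \cite[Theorem 7.1A]{FQ}) it is homeomorphic to $Z\times\Sp^1\times[0,1]$ relative to $Z\times\Sp^1$. Lift the rotation of the second factor of $C\times\Sp^1$ to the infinite cyclic cover. This is the required flow.
\end{demo}

\noindent{\bf Proof of Lemma~\ref{straight}.} Let $X^1=f$, and let $W$ be the complement in $M'$ of all invariant manifolds of the saddles. We modify the flow on $W$, working in one canonical chart at a time.

Denote by $\phi^t_u$ and $\phi^t_s$ the restrictions of $X^t$ to the punctured axes. Let $s(x)$ and $r(y)$ be the averages of $\log_2|x|$ and $-\log_2|y|$, with zero sets $Z_u$ and $Z_s$. Points off the axes get coordinates
$$(z_u,z_s,s,d)\in Z_u\times Z_s\times\R\times\R,\qquad d=r-s.$$
The {\it product flow} $\phi_u^t\times\phi^t_s$ changes only $s$, and $f$ adds $1$ to $s$. The function $d+\log_2(|x||y|)$ is bounded, so $\{d\geq d_0\}\subset N_\sigma$ for some $d_0$.

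{\bf Step 1.} {\it We may assume that $X^t$ is the product flow for all large $d$.}

Add to $W$ the points with $d=+\infty$. We claim that $X^t$ extends continuously to them as the product flow. Let $(x_i,y_i)\to(z_u,z_s,s,+\infty)$, let $t_i\to t$, and write $X^{t_i}(x_i,y_i)=(x_i',y_i')$. Then $x_i\to x\neq0$ and $y_i\to0$, so $(x_i',y_i')\to(\phi^t_ux,0)$. Thus the first, third and fourth coordinates of $(x_i',y_i')$ tend to $z_u$, $s+t$ and $+\infty$.

For the second coordinate, choose integers $j_i\to+\infty$ with $r(2^{j_i}y_i)\in[0,1]$. Every subsequence of $a^{-j_i}(x_i,y_i)$ has a limit point $(0,y)$, where $y\neq0$ has coordinate $z_s$. The flow commutes with $f$, and both $f$ and $\phi_s^t$ preserve the coordinate in $Z_s$. Hence the second coordinate of $(x_i',y_i')$ tends to $z_s$, and the claim follows.

Attach along $\{d=+\infty\}$ an external collar $Z_u\times Z_s\times\R\times[0,\infty)$ carrying the product flow. A reparametrization of the last coordinate identifies the resulting space with $W$. This identification commutes with $f$ and is the identity outside $\{d\geq d_0\}$. We get a flow on $W$ with time one map $f$ that is the product flow on some set $\{d\geq d_1\}$.

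{\bf Step 2.} {\it We may assume in addition that both factors are conjugate to radial flows.}

Use the coordinates $(x,z_s,d)$ on $\{d\geq d_1\}$. On the layer $d_1\le d\le d_1+1$ replace the flow by that of Proposition~\ref{axis} for $\phi^t_u$, acting on $(x,d)$ and fixing $z_s$. Let $\psi^t$ be its restriction to the end $\lambda=1$. For $d\geq d_1+1$ use the flow $(\psi^tx,z_s,d)$.

Let $s'$ be the average of $\log_2|x|$ for $\psi^t$. The function $\beta=s'-s$ is invariant under $x\mapsto2x$, hence bounded. Choose a smooth function $\kappa$ that is $0$ for $d\le d_1+1$, is $1$ for large $d$, and satisfies $|\kappa'|\sup|\beta|<1$. Conjugate the flow by the homeomorphism
$$(x,z_s,d)\mapsto(x,z_s,d+\kappa(d)\beta(x)),$$
which commutes with $f$. For large $d$ the new flow acts on $x$ by $\psi^t$ and preserves $z_s$ and $d-\beta=r-s'$. So it equals $\psi^t\times\phi^t_s$ there. Now repeat the construction with $x$ and $y$ interchanged and time reversed.

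{\bf Step 3.} The homeomorphisms conjugating the two factors to the radial flows commute with multiplication by $2$. They extend to the origins and change norms by bounded factors. Compose $\chi_\sigma$ with their product and rescale. In the new canonical chart the flow on $W$ equals $a^t$. Extend it by $a^t$ over the axes, and apply Proposition~\ref{nodes}. \hfill$\diamond$

\section{Saddles of codimension one}\label{codim1}

In this section $n\geq4$ and $H_j(M^n;\Z_2)=0$ for $2\le j\le n-2$. By (\ref{hom}), all saddles of $f\in G(M^n)$ have index $1$ or $n-1$.

\begin{st}\label{rigid}
\begin{enumerate}
\item A homotopy equivalence between a closed topological $n$-manifold and $\Sp^{n-1}\times\Sp^1$ is homotopic to a homeomorphism {\rm\cite[Theorem 0.6]{KL}}.
\item An open topological embedding of $\R^{n-1}\times\Sp^1$ in a smooth $n$-manifold can be made smooth near $0\times\Sp^1$ by an ambient isotopy supported in its image. This is the smoothing of $0$- and $1$-handles; see {\rm\cite{KS}} for $n\geq5$ and {\rm\cite[Theorem 2.2.2]{Qu}} for $n=4$.
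\end{enumerate}
\end{st}

Let $Q$ be a component of the core. The tube coordinates identify each component of $\partial Q$ with $\Sp^{n-2}\times\Sp^1$. Attach a {\it cap} $\B^{n-1}\times\Sp^1$ to each of them, and denote the resulting closed manifold by $Q^+$. Let $\rho(t)$ be the rotation through the angle $2\pi t$ in the first two coordinates, both on $\B^{n-1}$ and on $\Sp^{n-1}$.

\begin{Prop}\label{caps}
There is a homeomorphism $Q^+\to\Sp^{n-1}\times\Sp^1$ that on the $i$-th cap has the form
$$(w,s)\mapsto(\iota_i(\rho(\epsilon_is)w),\,s),\qquad\epsilon_i\in\{0,1\},$$
where $\iota_i:\B^{n-1}\to\Sp^{n-1}$ are disjoint embeddings commuting with $\rho$. In particular, the core is fibered.
\end{Prop}
\begin{demo}
The manifold $Q$ lies in a component $\widehat V_\omega\cong\Sp^{n-1}\times\Sp^1$ of $\widehat V$. A component $c$ of $\partial Q$ is two-sided and contains a generator of $\pi_1\widehat V_\omega$, which can be pushed off $c$. Hence $c$ is null-homologous modulo $2$ and separates $\widehat V_\omega$. Let $Q_c$ be the side not containing $Q$.

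Extend the identity of $c$ to a map of $Q_c$ into the cap. Use the Tietze theorem for the first coordinate, and the function $\theta$ modulo $1$ for the second. Together with the identity of $Q$ this gives a map $\widehat V_\omega\to Q^+$ of degree one. It is surjective on $\pi_1$. It is also injective on $\pi_1$, because $\theta$ modulo $1$ factors through it. A map of degree one inducing an isomorphism on $\pi_1$ is split surjective on the homology of the universal covers. The universal cover of $Q^+$ has two ends, so its $(n-1)$-st homology group is $\Z$ by duality. Thus the map is a homotopy equivalence, and $Q^+\cong\Sp^{n-1}\times\Sp^1$ by Statement~\ref{rigid}.

Extend the caps by collars and make them smooth near their central circles. These circles are homotopic to $\{pt\}\times\Sp^1$. Since $n\geq4$, an ambient isotopy moves them to circles $\{p_i\}\times\Sp^1$, where $p_i$ are distinct fixed points of $\rho$. By the uniqueness of tubular neighborhoods and the equality $\pi_1SO(n-1)=\Z_2$, the caps can be given the required form near their central circles. Here $\iota_i$ is a small round ball with the appropriate orientation. Shrinking the caps radially gives the required homeomorphism.

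Now $Q=P\times\Sp^1$, where $P$ is a sphere with holes. A lift to $Y_f$ of the projection to $\Sp^1$ differs from $s$ by an integer on each boundary component. Subtracting a function on $P$ with these boundary values gives a time function that induces a fibration.
\end{demo}

\noindent{\bf Proof of Theorem~\ref{w2}.} Clearly i) implies ii). If ii) holds, then $M_f\simeq M^n\times\Sp^1$. We have $w_2(M^n)=0$ because $H^2(M^n;\Z_2)=0$. The Stiefel-Whitney classes of closed manifolds are homotopy invariants, so iii) follows.

Suppose for a moment that on each component $Q$ all the numbers $\epsilon_i$ have a common value $\epsilon$. The circle action
$$A^t_\epsilon(p,s)=(\rho(\epsilon t)p,\ s+t)$$
on $\Sp^{n-1}\times\Sp^1$ then preserves $Q$ and equals $a^t$ on $\partial Q$. These actions lift to a flow on $Y_f$ with time one map $f$. Extend it by $a^t$ over the sets $N_\sigma$. By Proposition~\ref{nodes}, $f$ embeds into a flow.

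In the double cover of $Q^+$ every loop $\rho(\epsilon_is)$ is traversed twice and becomes null-homotopic. The caps can then be untwisted, and the same construction embeds $f^2$ into a flow.

It remains to find charts with equal $\epsilon_i$ when iii) holds. Write $M_f=(M^n\times\R)/(z,\tau)\sim(f(z),\tau+1)$. Since $w_2(M_f)=0$, this manifold has a $Pin^+$ structure, which gives a spin structure on each orientable open subset. These notions apply to topological manifolds as well, because $\pi_1TOP(m)=\Z_2$ for $m\geq3$. Call a circle action on a connected spin manifold {\it even} if it lifts to the spin structure, and {\it odd} otherwise. The parity can be read off from the orbit of a single frame.

The part of $M_f$ lying over the chart of $\sigma$ carries the circle action $[z,\tau]\mapsto[a^tz,\tau+t]$. Twisting the chart by the generator of $\pi_1SO(n-1)$ changes its parity, as one sees on the orbit through $[\sigma,0]$. Choose all charts so that these actions are even.

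The part of $M_f$ over $V$ is identified with $\widehat V\times\R$ by $[z,\tau]\mapsto([z],\tau-\theta(z))$. Over the tubes our actions become $a^t\times id$. Thus $\widehat V$ has a spin structure for which $a^t$ is even on every component of every tube. Its restriction to $Q$ extends over the caps, since $H^1(\B^{n-1}\times\Sp^1;\Z_2)\to H^1(\Sp^{n-2}\times\Sp^1;\Z_2)$ is an isomorphism. The rotation of the circle factor is then even on every cap.

On the $i$-th cap this rotation is the restriction of $A^t_{\epsilon_i}$. The actions $A_0^t$ and $A_1^t$ have different parities. Hence all $\epsilon_i$ on $Q$ coincide. \hfill$\diamond$

\section{Construction of a flow from an isotopy}\label{suff}

\subsection{Auxiliary facts}

The first fact is the isotopy extension theorem of Edwards and Kirby, in the form given in~\cite[6.5, 6.6]{Si72}.

\begin{st}\label{ext}
Let $V$ be a manifold without boundary, $L\subset V$ a closed, possibly empty, locally flat submanifold, and $O$ an open neighborhood of a compact set $K$. Let $e_p:O\to V$ be a continuous family of open embeddings, parametrized by a cube, with $e_p^{-1}(L)=O\cap L$. Suppose that $e_p$ is the inclusion for $p$ in a retract $P_0$ of the cube. Then there is a continuous family $h_p$ of homeomorphisms of $(V,L)$ with $h_p=e_p$ near $K$ and $h_p=id$ for $p\in P_0$.
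\end{st}

The condition on $P_0$ follows from the case of a point: replace $h_p$ by $h_ph_{r(p)}^{-1}$, where $r$ is a retraction onto $P_0$.

We also need loops of germs. Families of germs are always understood to be represented on a common neighborhood.

\begin{st}\label{germs}
Let $n=k+l\geq5$. Every loop, based at the identity, of germs at $0$ of homeomorphisms of $(\R^n,\R^k,0)$ is homotopic to a loop in $SO(k)\times SO(l)$.
\end{st}

This combines the following known results. The group of germs is the product, as a space, of $TOP(k)$ and the group $TOP(n,k)$ of germs fixing $\R^k$ pointwise. The map $\pi_1SO(m)\to\pi_1TOP(m)$ is bijective for all $m$; see~\cite{Ha} for $m=3$, \cite[Corollary 2.2.3]{Qu} for $m=4$ and~\cite[Essay V]{KS} for $m\geq5$. For $l\geq3$ the space $TOP(n)/TOP(n,k)$ is $2$-connected~\cite[p.~147]{La}, so $\pi_1TOP(n,k)=\pi_1SO(l)$. For $l=2$ the map $\pi_1SO(2)\to\pi_1TOP(n,k)$ is onto by~\cite[Theorem B]{KS2}. For $l=1$ the germs preserving the two sides of $\R^k$ are contracted to the identity by inserting a collar.

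In dimension four we use instead the uniqueness of normal bundles~\cite[Section 9.3]{FQ}.

\begin{st}\label{normal}
Suppose that two normal vector bundles of a locally flat proper submanifold of a $4$-manifold agree near the boundary. Then an ambient isotopy, fixed on the submanifold and near the boundary, carries one to the other by a bundle isomorphism.
\end{st}

\subsection{A pseudo-isotopy of the monodromy}

In the notation of Proposition~\ref{product}, let $\Sigma_\delta\subset\Sigma$ be the union of the sets $\{(u,v):|v|\le\delta\}$ over all saddles. Let $T^t$ be the shift flow on $V=\Sigma\times\R$.

\begin{Lemm}\label{pseudo}
Let $n\geq4$ and let {\rm(A)} and {\rm(B)} hold. For suitable charts there are $\delta>0$ and a homeomorphism $h$ of $\Sigma\times[0,1]$ such that $h(z,0)=(\mu(z),0)$, $h(z,1)=(z,1)$, and
$$h(u,v,s)=(\rho_1(s)u,\rho_2(s)v,s)\quad\text{on }\Sigma_\delta\times[0,1].$$
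Here $\rho_1:\Sp^1\to SO(k)$ and $\rho_2:\Sp^1\to SO(l)$ are homomorphisms depending only on the saddle.
\end{Lemm}
\begin{demo}
{\bf Step 1.} {\it Choice of the charts.} Start with charts given by (B). For each saddle put $g_t=a^{-t}\chi_\sigma^{-1}F_t\chi_\sigma$. This family is defined near any compact subset of $\R^k\times0$. It preserves $\R^k$ and $0$, and $g_0=g_1=id$.

If $n\geq5$, Statement~\ref{germs} and formula (\ref{lin}) allow us to twist the charts so that each loop of germs of $g_t$ at $0$ is null-homotopic. Twisting changes neither $Y_f$ nor the time functions. Now apply Proposition~\ref{product}.

The isotopy $F_t$ fixes the sinks. So for large $c$ the formula $G_t=T^{-t}F_t$ defines an isotopy of open embeddings $\Sigma\times(c-1,\infty)\to V$. It leads from the inclusion to $\mu\times id$, and a point is mapped into $L$ if and only if it lies in $L$. Near $C=L\cap(\Sigma\times\{c\})$ it coincides with the families $g_t$.

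{\bf Step 2.} {\it If $n\geq5$, then $G_t$ can be made the identity near $C$.}

In the chart of $\sigma$ the set $C$ is the boundary of the disk $D=\{|x|\le2^c,\ y=0\}$. The loops $z\mapsto\lambda^{-1}g_t(\lambda z)$, $0<\lambda\le1$, are defined on a common convex neighborhood of $D$. For small $\lambda$ the homothety by $\lambda$ takes this neighborhood into the domain of the null-homotopy from Step 1. We thus get a null-homotopy of the loop $g_t$ on a neighborhood of $D$, through embeddings preserving $\R^k$ and $0$.

All these embeddings map $C$ into $\R^k\setminus0$. So they map a small neighborhood of $C$ into the tube. We obtain a family of embeddings into $V$, parametrized by a square, that equals $G_t$ on one side and the inclusion on the other three. Statement~\ref{ext} yields a loop $\Psi_t$ of homeomorphisms of $(V,L)$, based at the identity, with $\Psi_t=G_t$ near $C$. Replace $G_t$ by $\Psi_t^{-1}G_t$.

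{\bf Step 3.} {\it Proof for $n\geq5$.} Choose $\delta_0,\varepsilon>0$ such that $G_t=id$ on $\Sigma_{\delta_0}\times[c-\varepsilon,c+\varepsilon]$. The union over $t$ of the images of $(\Sigma\setminus int\,\Sigma_{\delta_0})\times[c-\varepsilon,c+\varepsilon]$ is compact and disjoint from $L$. Hence it misses $\Sigma_{2\delta}\times\R$ and $\Sigma\times[c'-1,\infty)$ for some $\delta<\delta_0/2$ and some $c'>c+\varepsilon+1$.

Define $e_t$ as $G_t$ on $\Sigma\times(c-\varepsilon,c+\varepsilon)$, and as the identity on $(int\,\Sigma_{2\delta}\times\R)\cup(\Sigma\times(c'-1,\infty))$. This is an isotopy of open embeddings. By Statement~\ref{ext} there is a homeomorphism $h$ of $V$ equal to $e_1$ on
$$(\Sigma\times\{c,c'\})\cup(\Sigma_\delta\times[c,c']).$$
It preserves $\Sigma\times\{c,c'\}$, and therefore the compact region $\Sigma\times[c,c']$. Reparametrizing $[c,c']$ as $[0,1]$ gives the lemma with trivial $\rho_1,\rho_2$.

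{\bf Step 4.} {\it Proof for $n=4$.} Choose $c'$ so large that $\Sigma\times\{c'\}$ lies above all the sets $G_t(\Sigma\times\{c\})$. By Statement~\ref{ext} there is an isotopy $h_t$ of $(V,L)$, starting at the identity, that equals $G_t$ near $\Sigma\times\{c\}$ and the identity near $\Sigma\times\{c'\}$. Restrict $h=h_1$ to $\Sigma\times[c,c']$ and reparametrize the interval as $[0,1]$. Then $h$ has the required values at the ends, and it is the identity on the tubes near the ends.

Let $J$ be a component of $L\cap(\Sigma\times[0,1])$. It is an arc, an annulus or $\Sp^2\times[0,1]$. Relative to the ends, $h|_J$ is isotopic to $(u,s)\mapsto(\rho_1(s)u,s)$ for a loop $\rho_1$ in $SO(k)$; for $k=3$ this is due to Gluck~\cite{Gl}. Extend this isotopy over the tube. By Statement~\ref{normal}, a further isotopy in the tube, relative to the ends, gives
$$h(u,v,s)=(\rho_1(s)u,\,B(u,s)v,\,s)$$
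near $J$, where $B:J\to SO(l)$ is the identity at the ends. Relative to the ends, $B$ is homotopic to a loop $\rho_2(s)$. This is clear for $k=1$ and $k=3$, and for $k=2$ it follows from $H^1(J,\partial J;\Z)=\Z$. Homotopies of these maps are realized by isotopies in thinner tubes. So we may assume that $B=\rho_2(s)$ and that $\rho_1,\rho_2$ are any homomorphisms in their homotopy classes.

If $k=1$, the saddle contributes two arcs, and we must check that their loops $\rho_2$ are homotopic. Consider the germs of $h_t$ at the points of one arc. The tube around the arc is contractible, so they form a square in $TOP(4)$, equal to the identity on the sides $t=0$ and $s=1$. Hence the class of $\rho_2$ in $\pi_1SO(3)=\pi_1TOP(4)=\Z_2$ equals the class of the loop of germs of $g_t$ at the end $s=0$ of the arc. Moving this point along the line $W^u_\sigma$ to the end of the other arc does not change the class. So the two loops are homotopic.
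\end{demo}

\subsection{Proof of Theorem \ref{main}}

Suppose that $f$ embeds into a flow. Condition (A) was checked in Section~\ref{scheme}. By Lemma~\ref{straight} we may assume that the flow equals $a^t$ in canonical charts, so it preserves $Y_f$. The average of a time function is again a time function, and it splits the core as a product with $\Sp^1$. Thus (B) holds.

Conversely, assume (A) and (B), and take $h$ from Lemma~\ref{pseudo}. Put
$$H(z,s+j)=f^jh^{-1}(z,s),\qquad z\in\Sigma,\quad s\in[0,1],\quad j\in\Z.$$
Since $fh^{-1}(z,0)=(z,1)=h^{-1}(z,1)$, this defines a homeomorphism of $V$ with $HT^1=fH$. So $X^t=HT^tH^{-1}$ is a flow on $V$ with time one map $f$. On $\Sigma_\delta\times\R$ it is given in the canonical charts by
$$(x,y)\mapsto(2^t\rho_1(-t)x,\ 2^{-t}\rho_2(-t)y).$$
This formula defines a flow with time one map $f$ on the whole open set $\chi_\sigma(\{|x||y|<\delta\})$. These sets and $V$ cover $M'$. We obtain a flow on $M'$, and Proposition~\ref{nodes} extends it to $M^n$.

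The description of (B) for $n\geq6$ is Proposition~\ref{farrell}. Finally, let $H_2(M^n;\Z_2)=0$ and let (A) hold. For $n\geq6$, condition (B) follows from Proposition~\ref{farrell}. For $n=4,5$, Poincar\'e duality gives $H_j(M^n;\Z_2)=0$ for $2\le j\le n-2$, and (B) follows from Proposition~\ref{caps}. \hfill$\diamond$

\end{document}
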